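\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{The Wilf Order on $S_k$ is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_n(\pi)$ be the number of permutations in $S_n$ that avoid the pattern
$\pi$. Stankova and West found two patterns for which $a_n(\sigma)-a_n(\tau)$
changes sign, and conjectured that the sign can never change twice. We
disprove this conjecture: any finite number of sign changes occurs. More
generally, every finite sequence of rankings of $t$ objects is realized, as
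$n$ grows, by $t$ patterns of a common length, on both the symmetric and the
alternating groups. The ranking of the Stanley--Wilf limits can be prescribed
independently. It is also shown that every finite poset embeds in the Wilf
order.
\end{abstract}

\section{Introduction}

Pattern-avoiding permutations can be counted exactly in only a few cases. One
of them is due to Regev and Roichman~\cite{RR}. Starting from statistics on the
symmetric and the alternating groups, they arrive at a family of dashed
patterns whose avoiders are counted by $q$-Bell numbers. For a general pattern
no formula is available, even when the pattern is classical, and much of the
theory is about comparison instead. Which of two patterns is easier to avoid,
and does the answer depend on the size of the permutations?

Let $a_n(\pi)$ be the number of permutations in $S_n$ that avoid the classical
pattern $\pi$. For short patterns the answer does not depend on $n$. All
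patterns of length three have the same counts. The three Wilf classes of length
four satisfy
\[
a_n(1342)<a_n(1234)<a_n(1324)\qquad(n\ge 7),
\]
see~\cite{Bo}. West~\cite{We} raised the question whether a strict inequality,
once it appears, always persists. Stankova and West~\cite{SW} found that it
need not: $a_n(53241)<a_n(43251)$ for $7\le n\le 12$, and the inequality is
reversed at $n=13$. They conjectured that no pair of patterns switches order in
this way more than once. See also~\cite[Section 4]{St}, where the existence of
a second switch is listed as an open problem.

\bigskip

In this paper the conjecture is disproved. Two patterns of the same length can
switch any finite number of times, see Corollary~\ref{m2}. In fact, several
patterns can be ranked in any prescribed succession of ways, and then ranked by
their Stanley--Wilf limits in yet another way, see Theorem~\ref{m4}. The
relation ``$a_n(\sigma)\le a_n(\tau)$ for all $n$'' is likewise unrestricted:
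it contains every finite partial order, see Corollary~\ref{m3}.

\bigskip

The proof is based on {\it rigid} permutations, which are introduced in
Section~\ref{rigid}. Among a few extra points, a rigid pattern has a single
best place at which to end. This has two consequences.

First, changing a summand $12$ into $21$ in a direct sum never decreases
$a_n$, but behind a rigid summand the change has no effect until $n$ exceeds
the length of the pattern by a large amount. This gives pairs of patterns whose
counts first differ at arbitrarily high order, see Section~\ref{exch}. Second,
a Laplace transform of the containment probability is almost exactly
multiplicative over direct sums of rigid patterns, see Section~\ref{transf}.
Effects of different orders can therefore be added up with multiplicities of
our choice. In Section~\ref{order} the multiplicities are chosen so that each
effect dominates in its own range of $n$.

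Several ingredients are known. The reduction to transversals of boards is due
to Babson and West~\cite{BW} and to Backelin, West and Xin~\cite{BWX}. The
comparison of $12$ with $21$ on skew boards is due to Jel\'{\i}nek and,
independently, to Burstein and Pantone, see~\cite{BP, JK}. The Poisson model is
Hammersley's~\cite{Ha}; for a recent study of embedding patterns step by step
see~\cite{ADT}. The idea that well separated entries limit the overlaps of a
pattern with itself appears in~\cite{BHT}. Counts for $n$ slightly larger than
the pattern were studied by Ray and West~\cite{RW}.

Our patterns are very long. Apart from the final ranking, the prescribed
rankings occur where $n$ is a small multiple of the square of the pattern
length, so that most permutations avoid all the patterns. Stankova and West
also made the weaker conjecture that each pair switches only finitely often.
That conjecture is not settled here.

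\section{The main results}\label{mr}

Throughout, patterns are classical. Let
\[
c_n(\pi):=n!-a_n(\pi)
\]
be the number of permutations in $S_n$ that contain $\pi$. The
{\it Stanley--Wilf limit} $L(\pi):=\lim_n a_n(\pi)^{1/n}$ exists and is
finite~\cite{Ar, MT}. Define the {\it Wilf order} by
\[
\sigma\preceq\tau\qquad\mbox{if and only if}\qquad
a_n(\sigma)\le a_n(\tau)\quad\mbox{for all $n$}.
\]
Vectors are compared coordinatewise.

\begin{thm}\label{m1} [See Theorem~\ref{sep} and Subsection~\ref{cons}].
Let $r,t,R$ be positive integers. There exist $k$, patterns $\pi_v\in S_k$
indexed by $v\in\{0,\dots,t\}^r$, and integers $n_1,\dots,n_r$ with
$Rn_j<n_{j+1}$, such that the following hold.
\begin{enumerate}
\item If $v\le v'$ then $\pi_v\preceq\pi_{v'}$.
\item If $v_j<v'_j$ then, for all $n_j\le n\le Rn_j$,
\[
c_n(\pi_v)>R\cdot c_n(\pi_{v'}),\qquad\mbox{hence}\qquad
a_n(\pi_v)<a_n(\pi_{v'}).
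\]
\end{enumerate}
Part 2 remains true when only even permutations are counted.
\end{thm}

Thus the $j$-th coordinate alone decides the comparison in the $j$-th range
of $n$, whatever the other coordinates are.

\begin{cor}\label{m2} [See Subsection~\ref{cons}].
For every $r$ there are two patterns $\sigma,\tau$ of the same length, and
$n_1<\dots<n_r$, such that
\[
(-1)^j\left(a_{n_j}(\sigma)-a_{n_j}(\tau)\right)>0\qquad(1\le j\le r).
\]
\end{cor}

\begin{cor}\label{m3} [See Subsection~\ref{cons}].
Every finite poset is isomorphic to an induced subposet of $(S_k,\preceq)$ for
some $k$.
\end{cor}

The behavior for $n\to\infty$ can be prescribed as well.

\begin{thm}\label{m4} [See Subsection~\ref{limits}].
Let $<_1,\dots,<_r$ and $<_\infty$ be arbitrary linear orders on
$\{1,\dots,t\}$. There are patterns $\sigma_1,\dots,\sigma_t$ of a common
length, and $n_1<\dots<n_r$, such that
\[
\begin{array}{lcll}
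i<_j i' & \Longrightarrow & a_{n_j}(\sigma_i)<a_{n_j}(\sigma_{i'})
&\quad(1\le j\le r),\\[2pt]
i<_\infty i' & \Longrightarrow & L(\sigma_i)<L(\sigma_{i'}).&
\end{array}
\]
The first implication also holds when only even permutations are counted.
\end{thm}

\section{Preliminaries}\label{pre}

\subsection{Occurrences and Corners}

A {\it point set} is a locally finite subset of $(0,\infty)^2$ in which no two
points share a coordinate. A permutation $\pi$ is identified with the point
set $\{(i,\pi(i))\}$. These points are its {\it entries}; their coordinates
are called {\it position} and {\it value}. The length of $\pi$ is $|\pi|$.

An {\it occurrence} of $\pi$ in a point set is a map from the entries of $\pi$
to the point set that preserves the strict order of each coordinate. The
direct sum $\alpha\oplus\beta$ consists of $\alpha$ followed by a copy of
$\beta$ to its northeast, and $\alpha^{\oplus N}$ is the direct sum of $N$
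copies of $\alpha$.

\begin{df}
The {\bf corner} of an occurrence is the point $(x,y)$, where $x$ is the
largest abscissa and $y$ is the largest ordinate in its image. A
{\bf minimal corner} of $\pi$ in a point set is a coordinatewise minimal
element of the set of corners of occurrences of $\pi$.
\end{df}

Every corner lies weakly northeast of a minimal one. Distinct minimal corners
have distinct abscissas. For $c=(x,y)$ write $\|c\|:=x+y$.

\subsection{Transversals of Boards}

A {\it board} is a set $S=U\cap D$ of cells of a square grid, where $U$ is
closed under moving north or east and $D$ is closed under moving south or
west. A {\it transversal} is a subset of $S$ with one cell in each row and each
column of the grid. It {\it contains} $12$ (respectively $21$) if two of its
cells form that pattern and the rectangle they span lies in $S$.

The following lemma is known~\cite{BW, BP, JK}. We include the short proof.

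\begin{lem}\label{board}
Let $S$ be a board that has a transversal. Then exactly one transversal avoids
$12$, and at least one avoids $21$. If $U$ is the whole grid, then exactly one
avoids $21$.
\end{lem}

\pf Suppose two cells of a transversal span a rectangle in $S$. Replacing them
by the other two corners gives another transversal. The number of inversions
increases if the two cells formed $12$, and decreases if they formed $21$. So
a transversal with the most inversions avoids $12$, and one with the fewest
avoids $21$.

Any two cells of $S$ that form $12$ span a rectangle in $S$. Hence only the
decreasing transversal can avoid $12$.

Finally let $S=D$, and let the top row of $S$ consist of the first $h$ cells.
A transversal that avoids $21$ must use the $h$-th of these, since otherwise
its cells in the top row and in column $h$ form $21$ inside $S$. Delete that
row and column and apply induction. \qed

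\subsection{The Poisson Model}\label{poisson}

Let $\omega$ be a Poisson process of intensity one on $(0,\infty)^2$. Put
$p_n(\pi):=c_n(\pi)/n!$, which is nondecreasing in $n$. The probability that
the points of $\omega$ in a rectangle of area $A$ contain $\pi$ is
\[
\tilde p_\pi(A):=\sum_{n\ge 0}e^{-A}\frac{A^n}{n!}\,p_n(\pi).
\]
Let $T_\pi$ be the least value of $\|c\|$ over the corners $c$ of $\pi$ in
$\omega$.

\begin{lem}\label{basic}
\begin{enumerate}
\item For $x>0$,
\[
\tilde p_\pi(x^2/4)\le \Prob(T_\pi\le x)\le
(x+1)\,\tilde p_\pi\left((x+1)^2/4\right).
\]
\item $T_{\alpha\oplus\beta}\le T_\alpha+T'_\beta$, where $T'_\beta$ has the
law of $T_\beta$ and is independent of $T_\alpha$.
\item $\Prob(T_\pi\le 2|\pi|)\ge 2^{-|\pi|}$.
\end{enumerate}
\end{lem}

\pf 1. For the first inequality use the square $[0,x/2]^2$. For the second,
a corner with $\|c\|\le x$ lies in one of the rectangles
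$[0,i]\times[0,x+1-i]$, where $i$ is an integer with $1\le i\le x+1$.

2. Expose $\omega$ in increasing order of $\|\cdot\|$. Then $T_\alpha$ is a
stopping time, and at that time a corner $c$ with $\|c\|=T_\alpha$ is known.
The open quadrant northeast of $c$ is still unexposed. By the strong Markov
property it carries a fresh Poisson process, in which we look for $\beta$.

3. Each of the unit squares $[i-1,i]\times[\pi(i)-1,\pi(i)]$ is occupied
independently with probability $1-e^{-1}>1/2$. \qed

\medskip

We use Cram\'er's theorem in the following form~\cite[Section 2.2]{DZ}. If
$Y_1,Y_2,\dots$ are independent copies of a nonnegative random variable $Y$,
then for $s>0$
\begin{equation}\label{cramer}
\lim_{N\to\infty}\frac1N\log\Prob(Y_1+\dots+Y_N\le sN)=
\inf_{\mu\ge0}\left(\log\E e^{-\mu Y}+\mu s\right).
\end{equation}

\section{Rigid Permutations}\label{rigid}

\begin{df}
A pattern $\pi$ is {\bf $K$-rigid} if it has at most one minimal corner in
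every point set with at most $|\pi|+K$ points.
\end{df}

Every pattern is $0$-rigid. The decreasing pattern of length $k$ is not
$1$-rigid, since it has two minimal corners in the decreasing permutation of
length $k+1$.

Let $\Gamma(\pi)$ be the graph on the entries of $\pi$ in which two entries are
adjacent when their positions, or their values, differ by one. Let $B_K(\pi)$
be the set of entries at distance at most $K$ in $\Gamma(\pi)$ from the last
entry. Call two distinct entries {\it $K$-close} if their positions differ by
at most $K$ and their values also differ by at most $K$.

\begin{lem}\label{crit}
Assume that $B_K(\pi)$ does not contain the largest entry of $\pi$, and that no
element of $B_K(\pi)$ is $K$-close to an entry of $\pi$. Then $\pi$ is
$K$-rigid.
\end{lem}

\pf Let $O,O'$ be occurrences of $\pi$ in a set $X$ of at most $|\pi|+K$
points, and let $e$ be the last entry of $\pi$. Assume that $O'(e)$ lies
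strictly to the left of $O(e)$. It suffices to show that the corner of $O$ is
not minimal.

Let $f=(i,\pi(i))$ be an entry. Under either occurrence, the image of $f$ has
horizontal rank in $X$ between $i$ and $i+K$, and vertical rank between
$\pi(i)$ and $\pi(i)+K$. Hence $O(f)=O'(f')$ implies that $f=f'$ or that
$f,f'$ are $K$-close. Put
\[
F:=\{f\in B_K(\pi)\mid O(f)\ne O'(f)\}.
\]
For $f\in F$, the point $O(f)$ is therefore outside the image of $O'$. There
are at most $K$ such points, so $\#F\le K$.

Let $C$ be the connected component of $e$ in the subgraph induced on $F$. Its
elements are at distance at most $K-1$ from $e$. So every neighbor of $C$ that
is not in $C$ lies in $B_K(\pi)\setminus F$, where $O$ and $O'$ agree. Define
$O''$ to be $O'$ on $C$ and $O$ elsewhere. On the two ends of any edge of
$\Gamma(\pi)$, the map $O''$ agrees with $O$ or agrees with $O'$. Thus it
preserves the order of consecutive positions and of consecutive values, and it
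is an occurrence.

The corner of $O''$ has the abscissa of $O'(e)$. Since the largest entry is not
in $C$, it has the same ordinate as the corner of $O$. So the corner of $O$ is
not minimal. \qed

\begin{pro}\label{exist}
For every $K\ge1$ there is a permutation $\rho$ such that $\alpha\oplus\rho$ is
$K$-rigid for every permutation $\alpha$, including the empty one.
\end{pro}

The proof is given in the Appendix (Section~\ref{app}).

\section{Exchanging $12$ and $21$}\label{exch}

Part 1 of the next proposition is known, see~\cite{JK}. Parts 2 and 3 locate
the first strict inequality.

\begin{pro}\label{swap}
Let $\alpha,\beta$ be nonempty permutations, and put
\[
\sigma=\alpha\oplus12\oplus\beta,\qquad \tau=\alpha\oplus21\oplus\beta,\qquad
k=|\sigma|=|\tau|.
\]
\begin{enumerate}
\item $a_n(\sigma)\le a_n(\tau)$ for all $n$.
\item If $\alpha$ is $K$-rigid, equality holds for $n\le k+K$.
\item If $\beta=1\oplus\beta'$, the inequality is strict for $n=k+|\alpha|+2$.
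\end{enumerate}
\end{pro}

\pf For $w\in S_n$, let $U(w)$ be the set of cells of the $n\times n$ grid such
that the entries of $w$ strictly southwest of the cell contain $\alpha$. Let
$D(w)$ be the set of cells such that the entries strictly northeast contain
$\beta$. Call an entry {\it free} if it lies in $U(w)\cap D(w)$. Restricting
$U(w)\cap D(w)$ to the rows and columns of the free entries gives a board
$S(w)$, and the free entries form a transversal of it. We observe:

\begin{itemize}
\item[$(*)$] Strictly southwest of each cell of $U(w)$ there is an occurrence
of $\alpha$ with no entry in $U(w)$. Similarly for $D(w)$ and $\beta$.
\end{itemize}

\noindent
Indeed, if an occurrence has an entry in $U(w)$, pass to an occurrence strictly
southwest of that entry. This process terminates.

Let $w'$ be obtained from $w$ by replacing the free entries with another
transversal of $S(w)$. By $(*)$, $U(w')\supseteq U(w)$. The quadrant southwest
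of a cell outside $U(w)$ does not meet $U(w)$, so $w$ and $w'$ agree in it.
Hence $U(w')=U(w)$, and similarly $D(w')=D(w)$. It follows that $S_n$ splits
into classes, each in bijection with the transversals of one board. By the
definitions of $U$ and $D$, a permutation contains $\sigma$ (respectively
$\tau$) exactly when its transversal contains $12$ (respectively $21$).

\smallskip

1. By Lemma~\ref{board}, each class has exactly one member avoiding $\sigma$
and at least one avoiding $\tau$.

\smallskip

2. Let $n\le k+K$. A class with fewer than two free entries has just one
member. Suppose $w$ has at least two. By $(*)$, northeast of a free entry there
is an occurrence of $\beta$ outside $D(w)$. Its entries lie in $U(w)$ and are
not free. So the number of entries outside $U(w)$ is at most
\[
n-2-|\beta|\le|\alpha|+K.
\]
Among these entries $\alpha$ has a unique minimal corner $c$. By $(*)$, $U(w)$
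is the set of cells strictly northeast of $c$. Thus $U(w)$ contains the
intersection of every free row with every free column. By the last part of
Lemma~\ref{board}, exactly one member of the class avoids $\tau$.

\smallskip

3. It suffices to find one class with two members avoiding $\tau$. We describe
it by a point set. Take
\begin{itemize}
\item one copy of $\alpha$ in $(0,1)\times(1,2)$ and one in $(1,2)\times(0,1)$;
\item the points $(2.5,\,3.5)$ and $(3.5,\,2.5)$, and a copy of $\beta'$ in
$(4,5)^2$;
\item three points forming a transversal of
$S:=\{1,2,3\}^2\setminus\{(1,1),(3,3)\}$.
\end{itemize}
The number of points is $2|\alpha|+|\beta|+4=k+|\alpha|+2$.

A point in a copy of $\alpha$ has fewer than $|\alpha|$ points to its
southwest. A point in the second item has fewer than $|\beta|$ points to its
northeast. So none of these is free. Among the nine cells of $\{1,2,3\}^2$,
only $(1,1)$ is outside $U$, and only $(3,3)$ is outside $D$. Hence the board
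is $S$. Its transversals are $231$, $312$ and $321$. In the first two, every
inversion spans a rectangle containing $(1,1)$ or $(3,3)$, so both avoid $21$.
\qed

\begin{exa}
For $\alpha=\beta=1$, part 3 gives $a_7(1234)<a_7(1324)$. These numbers are
$2761$ and $2762$. Taking instead for $\alpha$ a $K$-rigid permutation gives
two patterns of length $k$ that are not Wilf equivalent, although their counts
agree for all $n\le k+K$.
\end{exa}

\section{The Corner Transforms}\label{transf}

\begin{df}
For a nonempty pattern $\pi$ and $\mu>0$, define
\[
m_\pi(\mu):=\E\, e^{-\mu T_\pi},\qquad
W_\pi(\mu):=\E\sum_c e^{-\mu\|c\|},
\]
where $c$ runs over the minimal corners of $\pi$ in $\omega$.
\end{df}

Clearly $m_\pi\le W_\pi$. By Lemma~\ref{basic}(2), $m$ is supermultiplicative
over direct sums. For $W$ the opposite inequality holds.

\begin{lem}\label{subm}
$W_{\alpha\oplus\beta}\le W_\alpha W_\beta$.
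\end{lem}

\pf Let $c'$ be a minimal corner of $\alpha\oplus\beta$. The $\alpha$-part of
a corresponding occurrence can be replaced by an occurrence with a minimal
corner $c$. Then $c'$ is a minimal corner of $\beta$ in the part of $\omega$
strictly northeast of $c$. So $W_{\alpha\oplus\beta}$ is at most the expected
sum of $e^{-\mu\|c\|}e^{-\mu\|c'-c\|}$ over all such pairs $(c,c')$.

A corner $c$ is determined by one or two points of $\omega$. Whether it is a
minimal corner of $\alpha$ depends only on the points weakly southwest of $c$.
These are independent of the points strictly northeast of $c$. By Mecke's
formula~\cite[Chapter 4]{LP}, the expected sum equals $W_\alpha W_\beta$. \qed

\medskip

For a rigid pattern the two transforms nearly coincide. From now on write
\[
z:=\mu^{-2}.
\]

\begin{lem}\label{close}
If $\pi\in S_k$ is $K$-rigid, then $0\le W_\pi(\mu)-m_\pi(\mu)\le Cz^{k+K+1}$
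for all $\mu>0$, where $C$ depends only on $k+K$.
\end{lem}

\pf Put $b=k+K$. Let $\nu(x)$ be the number of points of $\omega$ with
$\|\cdot\|\le x$. It is Poisson with mean $x^2/2$. Let $\kappa(x)$ be the
number of minimal corners with $\|c\|\le x$. Then
\[
W_\pi(\mu)-m_\pi(\mu)=\int_0^\infty\mu e^{-\mu x}\,
\E\max\{\kappa(x)-1,0\}\,dx .
\]
The corners counted by $\kappa(x)$ are also minimal corners in the set of
$\nu(x)$ points. Hence $\kappa(x)\le\nu(x)$, and rigidity gives
$\kappa(x)\le1$ when $\nu(x)\le b$. Therefore
\[
\E\max\{\kappa(x)-1,0\}\le\E\left[\nu(x)\,1_{\nu(x)>b}\right]
\le\frac{(x^2/2)^{b+1}}{b!}.
\]
Integration completes the proof. \qed

\begin{pro}\label{expand}
Let $\sigma,\tau\in S_k$ be $K$-rigid. Assume that $c_n(\sigma)$ and
$c_n(\tau)$ first differ at $n=k+e$, where $e\le K$, and put
$d=c_{k+e}(\sigma)-c_{k+e}(\tau)$. Then, as $\mu\to\infty$, for
$\pi\in\{\sigma,\tau\}$,
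\begin{align}
\log m_\pi&=k\log z+O(z),\label{e1}\\
\log W_\pi-\log m_\pi&=O(z^{K+1}),\label{e2}\\
\log m_\sigma-\log m_\tau&=d\,z^e+O(z^{e+1}).\label{e3}
\end{align}
\end{pro}

\pf Let $X,Y$ be exponential variables of rate $\mu$, independent of each other
and of $\omega$. Let $G_\pi$ be the probability that the points of $\omega$ in
$[0,X]\times[0,Y]$ contain $\pi$. This happens exactly when $(X,Y)$ lies
northeast of some minimal corner. For a single corner $c$ the probability is
$e^{-\mu\|c\|}$. Hence
\[
m_\pi\le G_\pi\le W_\pi .
\]
On the other hand, conditioning on the number of points in the rectangle gives
\[
G_\pi=\sum_{n\ge k}c_n(\pi)\,w_n,\qquad\mbox{where}\quad
w_n=\frac{\E\left[e^{-XY}(XY)^n\right]}{n!^2}.
\]
Since $\E(XY)^n=n!^2z^n$, we have $w_n=z^n+O(z^{n+1})$ for fixed $n$. The terms
with $n>b$ add up to at most the probability of having more than $b$ points,
which is at most $\E(XY)^{b+1}/(b+1)!=O(z^{b+1})$. As $c_k(\pi)=1$, it follows
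that
\[
G_\pi=z^k(1+O(z)),\qquad G_\sigma-G_\tau=d\,z^{k+e}+O(z^{k+e+1}).
\]
By Lemma~\ref{close}, both $m_\pi$ and $W_\pi$ equal $G_\pi(1+O(z^{K+1}))$.
Since $e\le K$, the three estimates follow. \qed

\section{Long Direct Sums}\label{long}

We now pass from the transforms back to counting. Let
$\Pi=C_1\oplus\dots\oplus C_h$ be a fixed direct sum of nonempty patterns, and
put
\[
\lambda(\mu):=\sum_{i=1}^h\log m_{C_i}(\mu),\qquad
\Lambda(\mu):=\sum_{i=1}^h\log W_{C_i}(\mu).
\]
Both are finite for $\mu>0$, by Lemma~\ref{close} with $K=0$. For $s>0$ define
\[
J^-(s):=\inf_{\mu>0}\left(\lambda(\mu)+\mu s\right),\qquad
J^+(s):=\inf_{\mu>0}\left(\Lambda(\mu)+\mu s\right).
\]

\begin{pro}\label{ld}
Let $N\to\infty$ along any sequence. Let $n=n(N)$ satisfy
$2\sqrt n/N\to s>0$, and let $\gamma=\gamma(N)$ be a permutation, possibly
empty, of length $o(N)$. Then
\[
J^-(s)-o(1)\ \le\ \frac1N\log p_n\left(\Pi^{\oplus N}\oplus\gamma\right)
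\ \le\ J^+(s)+o(1).
\]
\end{pro}

\pf Write $\pi=\Pi^{\oplus N}\oplus\gamma$.

{\it The upper bound.} Fix $s'>s$ and $\mu>0$. For large $N$, a Poisson
variable with mean $(s'N)^2/4$ is at least $n$ with probability at least $1/2$.
By Lemma~\ref{basic}(1), Markov's inequality and Lemma~\ref{subm},
\[
p_n(\pi)\le p_n(\Pi^{\oplus N})\le2\,\Prob(T_{\Pi^{\oplus N}}\le s'N)
\le2e^{\mu s'N}W_{\Pi^{\oplus N}}(\mu)\le 2e^{N(\Lambda(\mu)+\mu s')}.
\]
Let $N\to\infty$, then $s'\to s$, and optimize over $\mu$.

{\it The lower bound.} Let $Y$ be the sum of independent copies of
$T_{C_1},\dots,T_{C_h}$, so that $\log\E e^{-\mu Y}=\lambda(\mu)$. For every
$s'>0$ the event $Y\le s'$ has positive probability. So $J^-$ is finite on
$(0,\infty)$. It is concave, hence continuous.

Fix $0<s'<s''<s$. By repeated use of Lemma~\ref{basic}(2), $T_\pi$ is at most
the sum of $N$ copies of $Y$ and a copy of $T_\gamma$, all independent. By
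(\ref{cramer}) and Lemma~\ref{basic}(3),
\[
\Prob(T_\pi\le s''N)\ge e^{NJ^-(s')-o(N)}\,2^{-|\gamma|}=e^{NJ^-(s')-o(N)}.
\]
By Lemma~\ref{basic}(1), the same lower bound holds for $\tilde p_\pi(A)$,
where $A=(s''N+1)^2/4$. Now $n/A\to(s/s'')^2>1$. So a Poisson variable with
mean $A$ exceeds $n$ with probability at most $e^{-\epsilon N^2}$, for some
$\epsilon>0$. Thus
\[
p_n(\pi)\ge\tilde p_\pi(A)-e^{-\epsilon N^2}\ge e^{NJ^-(s')-o(N)}.
\]
Let $s'\to s$. \qed

\section{The Wilf Order}\label{order}

Fix positive integers $r,t,R$.

\subsection{The Blocks}

Put $K_1=1$. For $j=1,\dots,r+1$, let $\rho_j$ be given by
Proposition~\ref{exist} for $K_j$, and put $K_{j+1}=|\rho_j|+2$. Write
$K:=K_{r+1}$. For $1\le j\le r$ define the {\it blocks}
\[
P_j:=\rho_j\oplus12\oplus1\oplus\rho_{r+1},\qquad
Q_j:=\rho_j\oplus21\oplus1\oplus\rho_{r+1}.
\]
They have a common length $k_j$. They are $K$-rigid, because they end with
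$\rho_{r+1}$.

Let $e_j$ be the least $e$ with $c_{k_j+e}(P_j)\ne c_{k_j+e}(Q_j)$. Apply
Proposition~\ref{swap} with $\alpha=\rho_j$ and $\beta=1\oplus\rho_{r+1}$. It
shows that $e_j$ exists, that
\[
d_j:=c_{k_j+e_j}(P_j)-c_{k_j+e_j}(Q_j)>0,
\]
and that $K_j<e_j\le K_{j+1}$. Hence
\begin{equation}\label{orders}
e_1<e_2<\dots<e_r\le K.
\end{equation}
So Proposition~\ref{expand} applies to each pair $P_j,Q_j$. The blocks are now
fixed, and implied constants may depend on them and on $r,t,R$.

\subsection{Separation of Scales}

Let $H$ be a large integer, and put
\[
M_j:=H^{2(K+1)e_j-e_j^2},\qquad \mu_j:=H^{K+1-e_j}.
\]
These are chosen so that
\begin{equation}\label{parab}
M_i\,\mu_j^{-2e_i}=H^{e_j^2-(e_i-e_j)^2}\qquad(1\le i,j\le r).
\end{equation}
For $v\in\{0,\dots,t\}^r$ define
\[
\Pi_v:=\bigoplus_{i=1}^r
\left(Q_i^{\oplus v_iM_i}\oplus P_i^{\oplus(t-v_i)M_i}\right).
\]
All these patterns have the same length $\ell$. Let
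$\lambda_v,\Lambda_v,J_v^-,J_v^+$ be the functions of Section~\ref{long} for
this decomposition of $\Pi_v$ into blocks. Put $s_j:=2\ell/\mu_j$. By
(\ref{orders}), $s_{j+1}\ge Hs_j$.

\begin{lem}\label{scales}
Let $H$ be sufficiently large. If $v_j<v'_j$ and $s_j\le s\le Rs_j$, then
$J^+_{v'}(s)<J^-_v(s)$.
\end{lem}

\pf Let $I_j:=[\mu_j/(2R),\,2\mu_j]$. Since $\mu_j\ge H$, the estimates of
Proposition~\ref{expand} hold uniformly on $I_j$ as $H\to\infty$. For
$\mu\in I_j$, by (\ref{e3}),
\[
\lambda_v(\mu)-\lambda_{v'}(\mu)=
\sum_{i=1}^r(v'_i-v_i)\,M_i\,d_i\,\mu^{-2e_i}\left(1+O(\mu^{-2})\right).
\]
By (\ref{parab}), the term $i=j$ is at least $\epsilon H^{e_j^2}$ for a
constant $\epsilon>0$, while every other term is $O(H^{e_j^2-1})$. By
(\ref{e2}), (\ref{parab}) and $e_i\le K$,
\[
\Lambda_{v'}(\mu)-\lambda_{v'}(\mu)=
O\Big(\sum_{i=1}^rM_i\,\mu_j^{-2e_i-2}\Big)=O(H^{e_j^2-2}).
\]
So for large $H$,
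\begin{equation}\label{dom}
\Lambda_{v'}(\mu)<\lambda_v(\mu)\qquad\mbox{for all }\mu\in I_j.
\end{equation}

It remains to check that the infimum defining $J^-_v(s)$ is attained in $I_j$.
The function $f(\mu):=\lambda_v(\mu)+\mu s$ is convex, since $\lambda_v$ is the
logarithm of a Laplace transform. Put $\mu_0:=2\ell/s\in[\mu_j/R,\mu_j]$. The
pattern $\Pi_v$ has at most $\ell$ blocks, so (\ref{e1}) gives, for
$\theta\in\{1/2,1,2\}$,
\[
f(\theta\mu_0)=-2\ell\log\mu_0+2\ell\,(\theta-\log\theta)+O(\ell H^{-2}).
\]
The quantity $\theta-\log\theta$ is strictly smaller at $\theta=1$ than at
$1/2$ and at $2$. Hence, for large $H$, $f$ attains its minimum at some
$\mu^*\in[\mu_0/2,2\mu_0]\subseteq I_j$. By (\ref{dom}),
\[
J^+_{v'}(s)\le\Lambda_{v'}(\mu^*)+\mu^*s<\lambda_v(\mu^*)+\mu^*s=J^-_v(s).
\]
\qed

\medskip

Fix $H>R$ as in Lemma~\ref{scales}. For a positive integer $N$ put
$n_j:=\lceil s_j^2N^2/4\rceil$. For large $N$ we have $Rn_j<n_{j+1}$.

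\begin{thm}\label{sep}
For each $v$ let $\gamma_v=\gamma_v(N)$ be a permutation, possibly empty, of
length $o(N)$, and put $\pi_v:=\Pi_v^{\oplus N}\oplus\gamma_v$. For all
sufficiently large $N$ the following holds. If $v_j<v'_j$ and
$n_j\le n\le Rn_j$, then
\[
c_n(\pi_v)>R\cdot c_n(\pi_{v'}),
\]
and the same inequality holds when only even permutations are counted.
\end{thm}

\pf We show the stronger inequality
\begin{equation}\label{strong}
c_{n-2}(\pi_v)>R\cdot c_n(\pi_{v'}).
\end{equation}
Suppose it fails for infinitely many $N$. Pass to a subsequence on which
$j,v,v'$ are fixed and $2\sqrt n/N$ converges to some $s\in[s_j,Rs_j]$. By
Proposition~\ref{ld} and Lemma~\ref{scales},
\[
\frac{c_{n-2}(\pi_v)}{c_n(\pi_{v'})}\ \ge\
\frac{p_{n-2}(\pi_v)}{n^2\,p_n(\pi_{v'})}\ \ge\
\exp\left(N\left(J_v^-(s)-J_{v'}^+(s)\right)-o(N)\right)\longrightarrow\infty,
\]
a contradiction.

Now take $w\in S_{n-2}$ containing $\pi_v$. Exactly one of $w\oplus12$ and
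$w\oplus21$ is even. So at least $c_{n-2}(\pi_v)$ even permutations in $S_n$
contain $\pi_v$, and (\ref{strong}) implies both assertions. \qed

\subsection{Switches and Posets}\label{cons}

\noindent{\bf The Proof of Theorem~\ref{m1}.}
Take all the $\gamma_v$ empty in Theorem~\ref{sep}. This gives part 2 and its
version for even permutations. If $v\le v'$, then $\pi_{v'}$ is obtained from
$\pi_v$ by replacing some blocks $P_i$ with $Q_i$. Each replacement changes one
summand $12$ into $21$. So part 1 follows from Proposition~\ref{swap}(1). \qed

\medskip

\noindent{\bf The Proof of Corollary~\ref{m2}.}
In Theorem~\ref{m1} take $t=1$, $\sigma=\pi_{(0,1,0,1,\dots)}$ and
$\tau=\pi_{(1,0,1,0,\dots)}$. \qed

\medskip

\noindent{\bf The Proof of Corollary~\ref{m3}.}
Take $t=1$. By the two parts of Theorem~\ref{m1}, $\pi_v\preceq\pi_{v'}$ if and
only if $v\le v'$. So the Boolean lattice $\{0,1\}^r$ embeds. A poset with $r$
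elements embeds in $\{0,1\}^r$, by sending each element to the indicator vector
of the set of elements weakly below it. \qed

\subsection{Stanley--Wilf Limits}\label{limits}

Two known results are needed, and they are used only here.

\begin{thm}\label{fox} {\rm (Fox~\cite{Fo}).}
There are constants $b,B>0$ such that $L(\pi)\le2^{B|\pi|}$ for every pattern
$\pi$, and for every sufficiently large $g$ some $\phi_g\in S_g$ satisfies
$L(\phi_g)\ge2^{b\,g^{1/4}}$.
\end{thm}

\begin{thm}\label{merge}
{\rm (Claesson, Jel\'{\i}nek and Steingr\'{\i}msson~\cite{CJS}).}
For all permutations $\alpha,\beta$,
\[
\sqrt{L(\alpha\oplus1\oplus\beta)}\le
\sqrt{L(\alpha\oplus1)}+\sqrt{L(1\oplus\beta)}.
\]
\end{thm}

The limit $L$ is monotone under containment of patterns. Insert a summand $1$
before, between and after the summands of $C_1\oplus\dots\oplus C_h$, and apply
Theorem~\ref{merge} repeatedly. This gives
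\begin{equation}\label{sumL}
\sqrt{L(C_1\oplus\dots\oplus C_h)}\le
\sum_{i=1}^h\sqrt{L(1\oplus C_i\oplus1)}.
\end{equation}

\noindent{\bf The Proof of Theorem~\ref{m4}.}
Relabel so that $<_\infty$ is the usual order on $\{1,\dots,t\}$. Let
$v(i)\in\{1,\dots,t\}^r$ be the vector whose $j$-th coordinate is the rank of
$i$ in $<_j$. Put $g_i:=\lceil(\log N)^{5^i}\rceil$ and
\[
\sigma_i:=\Pi_{v(i)}^{\oplus N}\oplus\phi_{g_i}\oplus1^{\oplus(g_t-g_i)}.
\]
These patterns have a common length, and $g_t=o(N)$. If $i<_j i'$ then
$v(i)_j<v(i')_j$, and Theorem~\ref{sep} gives the first implication, also for
even permutations.

The pattern $\sigma_i$ is the direct sum of $\phi_{g_i}$ and of $O(N)$ patterns
from a fixed finite list. By (\ref{sumL}) and Theorem~\ref{fox},
\[
\sqrt{L(\sigma_i)}\le O(N)+2^{B(g_i+2)},\qquad\mbox{so}\qquad
\log L(\sigma_i)=O(g_i).
\]
On the other hand, $\sigma_{i+1}$ contains $\phi_{g_{i+1}}$, so
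\[
\log_2L(\sigma_{i+1})\ge b\,g_{i+1}^{1/4}=(b+o(1))\,g_i^{5/4}.
\]
Hence $L(\sigma_i)<L(\sigma_{i+1})$ for large $N$. \qed

\section{Appendix. Rigid Permutations Exist: The Proof}\label{app}

We prove Proposition~\ref{exist}. It suffices to find $p$ and $\rho\in S_p$
such that
\begin{enumerate}
\item[(a)] no entry in $B_K(\rho)$ has value $1$ or $p$, or position at most
$K$;
\item[(b)] no entry in $B_K(\rho)$ is $K$-close to an entry of $\rho$.
\end{enumerate}
Indeed, in $\Gamma(\alpha\oplus\rho)$ only the first entry and the smallest
entry of $\rho$ can be adjacent to entries of $\alpha$. By (a), neither is in
$B_K(\rho)$, so $B_K(\alpha\oplus\rho)$ is the copy of $B_K(\rho)$. Also by
(a), this set omits the largest entry, and none of its elements is $K$-close to
an entry of $\alpha$. With (b), Lemma~\ref{crit} applies.

\medskip

Let $\rho$ be uniformly random in $S_p$, with $K$ fixed and $p\to\infty$.
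Expose the last entry, and then perform $K+1$ rounds. In each round, for every
entry exposed before that round, expose one at a time all further entries whose
position is within $K$ of its position, or whose value is within $K$ of its
value. At most $(4K+1)^{K+1}$ entries are exposed in total.

An entry is exposed by specifying one of its coordinates. Call its other
coordinate {\it fresh}. Given the past, the fresh coordinate is uniform among
the unused coordinates of its kind (positions or values). So with probability
$1-O(1/p)$ the following holds: every fresh coordinate differs by more than
$K(K+2)$ from $1$, from $p$, and from all previously exposed coordinates of its
kind. Fix a large $p$ and a permutation $\rho$ with this property.

All entries of $B_K(\rho)$ are exposed by the end of round $K$. Every exposed
value is within $K(K+1)$ of a fresh value, so it is neither $1$ nor $p$. Every
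exposed position is within $K(K+1)$ of $p$ or of a fresh position, so it
exceeds $K$. This proves (a).

An entry that is $K$-close to an element of $B_K(\rho)$ would be exposed by the
end of round $K+1$. But no two exposed entries are $K$-close, because the fresh
coordinate of the later one differs by more than $K$ from the corresponding
coordinate of the earlier one. This proves (b). \qed

\end{document}
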